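\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ua}{\underline a}

\begin{document}
\title[Tropical mirror symmetry, one edge at a time]{Tropical mirror symmetry for elliptic curves, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tropical Mirror Symmetry Theorem of B\"ohm, Bringmann, Buchholz and Markwig says that refined Feynman integrals count labeled tropical covers of a circle. We derive it directly from the lattice sum defining the Weierstra\ss{} function. Summed row by row, the propagator becomes a series with one term for each way of mapping a single edge to the circle. The theorem follows by multiplying these series and integrating termwise. An appendix treats the Correspondence Theorem, so that the classical mirror symmetry formula for Hurwitz numbers is obtained as well.
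\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Mirror symmetry predicts that curve counts on one variety can be computed by integrals on another. For an elliptic curve, the counts are Hurwitz numbers and the integrals are indexed by trivalent graphs \cite{Dij}. B\"ohm, Bringmann, Buchholz and Markwig \cite{BBBM} showed that the relation factors through tropical geometry:
\[
\begin{tikzpicture}
\node (H) at (-3.3,1.8) {Hurwitz numbers};
\node (F) at (3.3,1.8) {Feynman integrals};
\node (T) at (0,0) {tropical covers};
\draw[<->,dashed] (H) -- node[above] {\small Theorem \ref*{thm-mirror}} (F);
\draw[<->] (H) -- node[below left] {\small Theorem \ref*{thm-corres}} (T);
\draw[<->] (T) -- node[below right] {\small Theorem \ref*{thm-main}} (F);
\end{tikzpicture}
\]
Their main result \cite[Theorem 2.20]{BBBM} is the right arrow, in a form which holds graph by graph and has a separate variable for each edge. The aim of this note is a simpler proof of that result.

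The original proof has three stages. First, the $q$-expansion of the propagator is verified by comparing Laurent coefficients, using Bernoulli numbers and Eisenstein series of all weights. Next, the integral is turned into a constant term, where the $q^0$-part of each propagator needs separate treatment. Finally, a drawing algorithm and its inverse match tuples of monomials with covers \cite[Sections 2.4 and 2.5]{BBBM}. B\"ohm, Goldner and Markwig \cite{BGM} take the $q$-expansion as the definition of the propagator and extend the bijection to descendant invariants. They also give a proof by Wick's Theorem on a Fock space.

The arguments closest to ours are due to Goujard and M\"oller and to Oberdieck and Pixton. The former decorate the edges of an oriented graph with widths and heights, which they read off from the Fourier expansion of the propagator. They sum over orientations and integrate out the vertices inductively \cite[Proposition 6.7]{GM}. The latter relate elliptic functions to sums over signed balanced weights $m$, with edge factors $m/(1-q^m)$ in a single variable $q$ \cite[Section 1.3]{OP}.

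\vspace{0.2cm}

Our starting point is that the lattice sum already lists the tropical edges. An edge running from $s$ to $t$ in $\R/\Z$ has a slope $m\in\Z$, and its lift to $\R$ ends at $t+n$ for some $n\in\Z$. The only constraint is that its length $(t+n-s)/m$ be positive. On the other side, the $n$-th row of the lattice contributes to the propagator exactly those Fourier modes $m$ for which $\im(z+n\tau)/m$ is positive. These two inequalities are the same.

This one inequality takes the place of the divisor conditions, the special case $q^0$ and the sum over orientations. No expansion of $\wp$ has to be quoted or verified beforehand, and no algorithm or induction is needed, since a list of edges is already a map of the graph. The proof occupies Sections \ref{sec-prop} and \ref{sec-int}. Besides the definition of $\wp$, it uses only Euler's formulas
\begin{equation}\label{eq-euler}
\sum_{r\in\Z}\frac1{(u+r)^2}=\frac{\pi^2}{\sin^2\pi u}\quad(u\in\C\setminus\Z),\qquad\qquad \sum_{r\ge1}\frac1{r^2}=\frac{\pi^2}6 .
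\end{equation}

The individual tools are not new. Summing by rows goes back to Eisenstein \cite{Weil} and is the textbook route to the $q$-expansion of $\wp$. Signed weights are used in \cite{OP}, and the principle that integration enforces balancing is common to \cite{BBBM,BGM,GM,OP}. What we add is the direct reading of Eisenstein's summation as a count of edges (Theorem \ref{thm-prop}).

\vspace{0.2cm}

The plan of the note is as follows. Sections \ref{sec-mirror}--\ref{sec-labeled} recall the definitions and statements of \cite{BBBM}. Section \ref{sec-prop} deals with one edge, and Section \ref{sec-int} deduces the main theorem. The Appendix, on which the main theorem does not depend, supplies the left arrow of the triangle.

\section{Tropical covers and Feynman integrals}

Throughout, we fix $g>1$.

\subsection{Hurwitz numbers and mirror symmetry}\label{sec-mirror}
We begin with the two upper corners of the triangle.

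\begin{definition}[Hurwitz numbers]
Choose $2g-2$ distinct points on a complex elliptic curve $\cE$. Consider connected covers $\phi:\cC\to\cE$ of degree $d$ with one simple ramification point over each chosen point and no other ramification. Such a curve $\cC$ has genus $g$. The \emph{Hurwitz number} $N_{d,g}$ is the sum of $1/|\Aut(\phi)|$ over their isomorphism classes. It depends neither on $\cE$ nor on the points.
\end{definition}

\begin{definition}[The propagator]\label{def-prop}
For $\im\tau>0$ and $q=e^{i\pi\tau}$, put
\[
\wp(z,q)=\frac1{z^2}+\sum_{0\ne\lambda\in\Z+\tau\Z}\Big(\frac1{(z+\lambda)^2}-\frac1{\lambda^2}\Big),\qquad
E_2(q)=1-24\sum_{m,n\ge1}m\,q^{mn}.
\]
Both series converge absolutely. The \emph{propagator} is
\[
P(z,q)=\frac1{4\pi^2}\wp(z,q)+\frac1{12}E_2(q^2).
\]
\end{definition}

\begin{definition}[Feynman integrals]\label{def-int}
A \emph{Feynman graph} $\Gamma$ is a connected trivalent graph of genus $g$ whose vertices are labeled $x_1,\dots,x_{2g-2}$ and whose edges are labeled $1,\dots,3g-3$. Write $x_{k^-}$ and $x_{k^+}$ for the ends of the edge $k$, in either order, and attach a parameter $q_k=e^{i\pi\tau_k}$ to this edge.

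Given a total order $\Omega$ of the vertices, choose distinct real numbers $y_1,\dots,y_{2g-2}$ ordered according to $\Omega$, and so small that $|y_j-y_l|<\im\tau_k$ for all $j,l,k$. With $z_j$ running along the horizontal path from $iy_j$ to $iy_j+1$, set
\[
I_{\Gamma,\Omega}(q_1,\dots,q_{3g-3})=\int\prod_{k=1}^{3g-3}\big(-P(z_{k^+}-z_{k^-},q_k)\big)\,dz_1\cdots dz_{2g-2}.
\]
Put $I_\Gamma=\sum_\Omega I_{\Gamma,\Omega}$ and $I_\Gamma(q)=I_\Gamma(q,\dots,q)$.
\end{definition}

Since $P$ is even in $z$, the naming of the two ends is irrelevant. The factor $P(0,q_k)$ of a loop is undefined. We allow any finite value for it, and we will see that the choice has no effect. In sums over $\Gamma$, each isomorphism class of graphs occurs once, with a fixed labeling. The group $\Aut(\Gamma)$ ignores the labels and may permute parallel edges.

\begin{theorem}[Mirror Symmetry, \cite{Dij}]\label{thm-mirror}
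We have
\[
\sum_{d\ge1}N_{d,g}\,q^{2d}=\sum_\Gamma\frac{I_\Gamma(q)}{|\Aut(\Gamma)|}.
\]
\end{theorem}

\subsection{Tropical Hurwitz numbers}\label{sec-trop}
After rescaling, the tropical elliptic curve is $E=\R/\Z$. We fix the base point $p_0=0$ and branch points $0<p_1<\dots<p_{2g-2}<1$.

\begin{definition}[Tropical covers]
Let $C$ be a connected trivalent metric graph of genus $g$. Consider continuous maps $f:C\to E$ which are affine with integer slope on each edge and send the vertices bijectively to $p_1,\dots,p_{2g-2}$. The \emph{weight} of an edge is the absolute value of its slope. Such a map is a \emph{tropical cover} if it is \emph{balanced}: at each vertex, the edge germs going left have the same total weight as those going right. Its \emph{degree} is the number of preimages of $p_0$, counted with weights.

The \emph{tropical Hurwitz number} $N^{\trop}_{d,g}$ counts tropical covers of degree $d$ up to isometry over $E$. Each is counted with the product of its edge weights, divided by $|\Aut(f)|$.
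\end{definition}

\begin{remark}\label{rem-loop}
The source of a tropical cover has no loop. Indeed, the two germs of a loop cancel in the balancing condition. The third germ at that vertex would then have weight $0$, although the ends of its edge have different images.
\end{remark}

\begin{theorem}[{Correspondence Theorem, \cite[Theorem 2.13]{BBBM}}]\label{thm-corres}
For all $d$, we have $N_{d,g}=N_{d,g}^{\trop}$.
\end{theorem}

A proof is given in the Appendix.

\subsection{Labeled covers and the main theorem}\label{sec-labeled}
The main theorem records how the degree is distributed over the edges.

\begin{definition}[Labeled tropical covers]
A \emph{labeled tropical cover} of type $\Gamma$ is a choice of edge lengths on the Feynman graph $\Gamma$, together with a tropical cover $f:\Gamma\to E$. Let $w_k$ be the weight of the edge $k$, and let $a_k$ be $w_k$ times the number of preimages of $p_0$ on this edge. The cover has \emph{multiplicity} $\prod_kw_k$ and \emph{branch type} $\ua=(a_1,\dots,a_{3g-3})$. Its \emph{order} is the order of the points $f(x_j)$ in $(0,1)$.

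Let $N^{\trop}_{\ua,\Gamma,\Omega}$ be the sum of the multiplicities of the covers of type $\Gamma$, branch type $\ua$ and order $\Omega$. Put $N^{\trop}_{\ua,\Gamma}=\sum_\Omega N^{\trop}_{\ua,\Gamma,\Omega}$ and $N^{\trop}_{\ua,g}=\sum_\Gamma N^{\trop}_{\ua,\Gamma}$. We write $q^{2\ua}=\prod_kq_k^{2a_k}$, and $|\ua|=\sum_ka_k$ for the degree.
\end{definition}

\begin{theorem}[{Tropical Mirror Symmetry, \cite[Theorem 2.20]{BBBM}}]\label{thm-main}
For every Feynman graph $\Gamma$ and every order $\Omega$,
\[
I_{\Gamma,\Omega}(q_1,\dots,q_{3g-3})=\sum_{\ua}N^{\trop}_{\ua,\Gamma,\Omega}\,q^{2\ua},
\]
and the series converges absolutely when all $|q_k|<1$. Consequently, $N^{\trop}_{\ua,\Gamma}$ is the coefficient of $q^{2\ua}$ in $I_\Gamma$, and
\[
\sum_{\ua}N^{\trop}_{\ua,g}\,q^{2\ua}=\sum_\Gamma I_\Gamma(q_1,\dots,q_{3g-3}).
\]
\end{theorem}

Before proving this, we recall from \cite{BBBM} how it closes the triangle.

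\begin{proof}[Proof of Theorem \ref{thm-mirror} using Theorems \ref{thm-corres} and \ref{thm-main}]
The group $\Aut(\Gamma)$ acts on the labeled covers of type $\Gamma$ and degree $d$. The orbits are the unlabeled covers, and the stabilizers are their automorphism groups. Hence
\begin{equation}\label{eq-forget}
N_{d,g}^{\trop}=\sum_\Gamma\frac1{|\Aut(\Gamma)|}\sum_{|\ua|=d}N^{\trop}_{\ua,\Gamma}.
\end{equation}
Multiply by $q^{2d}$, sum over $d$ and apply the two theorems.
\end{proof}

\subsection{The propagator counts edges}\label{sec-prop}
Let $s,t\in(0,1)$ be distinct. A \emph{segment} from $s$ to $t$ is a map
\[
\alpha:[0,\ell]\to E,\quad u\mapsto s+mu,\qquad\text{with } \ell>0,\ m\in\Z,\ \alpha(\ell)=t.
\]
We write $m(\alpha)=m$ for its slope, which is nonzero, and put $a(\alpha)=|m|\cdot\#\alpha^{-1}(p_0)$.

\begin{theorem}[One edge]\label{thm-prop}
If $|\im z|<\im\tau$ and $\im z$ has the sign of $t-s$, then
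\begin{equation}\label{eq-edge}
-P(z,q)=\sum_\alpha|m(\alpha)|\,q^{2a(\alpha)}\,e^{2\pi i\,m(\alpha)z},
\end{equation}
where $\alpha$ runs over the segments from $s$ to $t$. The series converges absolutely, and uniformly in the real part of $z$.
\end{theorem}

\begin{proof}
For $u\notin\R$, let $\xi$ be whichever of $e^{\pm2\pi iu}$ has modulus less than $1$. By \eqref{eq-euler},
\[
K(u):=-\frac1{4\pi^2}\sum_{r\in\Z}\frac1{(u+r)^2}=\frac{\xi}{(1-\xi)^2}=\sum_{\substack{m\in\Z\\ m\im u>0}}|m|\,e^{2\pi imu}.
\]
In the series for $-\wp/4\pi^2$, the row $\Z+n\tau$ contributes $K(z)+\frac1{12}$ if $n=0$, and $K(z+n\tau)-K(n\tau)$ otherwise. The terms not involving $z$ add up to
\[
\frac1{12}-\sum_{n\neq0}K(n\tau)=\frac1{12}-2\sum_{m,n\ge1}m\,q^{2mn}=\frac1{12}E_2(q^2).
\]
Therefore
\begin{equation}\label{eq-rows}
-P(z,q)=\sum_{n\in\Z}K(z+n\tau)=\sum_{\substack{m,n\in\Z\\ m\im(z+n\tau)>0}}|m|\,q^{2mn}\,e^{2\pi imz}.
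\end{equation}
The general term has modulus $|m|\,e^{-2\pi|m|\,|\im(z+n\tau)|}$, which gives the convergence.

Now $\im(z+n\tau)$ and $t+n-s$ have the same sign: for $n=0$ this is assumed, and otherwise both have the sign of $n$. So $(m,n)$ occurs in \eqref{eq-rows} if and only if $s+m\ell=t+n$ for some $\ell>0$, and this $\ell$ is unique. In other words, the terms are indexed by the segments from $s$ to $t$. There are $|n|$ integers between $s$ and $t+n$, and $mn\ge0$, so $a(\alpha)=mn$. Thus \eqref{eq-rows} is \eqref{eq-edge}.
\end{proof}

\subsection{The integral}\label{sec-int}
It remains to take the product over the edges.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose first that $\Gamma$ has no loop. The order $\Omega$ prescribes the image $s_j\in\{p_1,\dots,p_{2g-2}\}$ of each vertex $x_j$. The $s_j$ are ordered like the $y_j$, so Theorem \ref{thm-prop} expands the $k$-th factor of the integrand as a sum over the segments $\alpha_k$ from $s_{k^-}$ to $s_{k^+}$.

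Choosing one segment for each edge is the same as choosing edge lengths on $\Gamma$ and a map $f:\Gamma\to E$ with integer slopes and $f(x_j)=s_j$. So the integrand equals
\[
\sum_f\ \prod_kw_k\,q_k^{2a_k}\ \prod_je^{2\pi i\,b_jz_j},\qquad
b_j=\sum_{k:\,k^+=j}m(\alpha_k)-\sum_{k:\,k^-=j}m(\alpha_k),
\]
where $f$ runs over all such maps, balanced or not, with $w_k=|m(\alpha_k)|$ and $a_k=a(\alpha_k)$. The integer $b_j$ is the total weight of the germs going left at $x_j$, minus the total weight of those going right.

The series converges absolutely and uniformly on the integration paths, so we may integrate termwise. The integral of $e^{2\pi i\,b_jz_j}$ from $iy_j$ to $iy_j+1$ is $1$ if $b_j=0$, and $0$ otherwise. Hence exactly the balanced maps survive, and each contributes its multiplicity times $q^{2\ua}$. This is the assertion.

If $\Gamma$ has a loop at $x_j$, then only one factor of the integrand depends on $z_j$. Its integral over $z_j$ vanishes, because no slope in \eqref{eq-edge} is zero. By Remark \ref{rem-loop}, the tropical side vanishes too.
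\end{proof}

\begin{example}
Let $\Gamma$ consist of three edges from $x_1$ to $x_2$, and let $\Omega$ be $x_1<x_2$. Up to permuting the edges, there are two covers of degree at most $2$. Their pairs $(m,n)$ are
\[
(1,0),\ (1,0),\ (-2,-1)\qquad\text{and}\qquad(-1,-1),\ (-1,-1),\ (2,0).
\]
Hence $I_{\Gamma,\Omega}=2\sum_kq_k^4+2\sum_{k<l}q_k^2q_l^2+\cdots$. There are two orders, $|\Aut(\Gamma)|=12$, and the other graph of genus $2$ has loops. So $N_{2,2}=2\cdot12/12=2$. This agrees with the four double covers of $\cE$ branched at two given points, each of which counts $\frac12$.
\end{example}

\begin{remark}
Trivalence was used only to dispose of loops, so the proof applies to loopless graphs of any valence. Also, for $s<t$, the segments of a fixed slope $m$ contribute $m/(1-q^{2m})$ times $e^{2\pi imz}$ to \eqref{eq-edge}. Grouping the covers by their slopes thus gives graph sums of the form studied in \cite[Section 1.3]{OP}.
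\end{remark}

\section{Appendix: The Correspondence Theorem via twists}

We prove Theorem \ref{thm-corres} by cutting a cover into flat cylinders. The method is standard in the enumeration of square-tiled surfaces \cite{Zor}. More general correspondence theorems are proved by cutting and gluing in \cite{BBM} and \cite[Section 2]{GM}. In our case, labeling the cylinders removes all automorphisms, so the case analysis of \cite[Appendix]{BBBM} is not needed.

Take $\cE=\C/(\Z+i\Z)$ with branch points $ip_1,\dots,ip_{2g-2}$. The imaginary part defines a map $\im:\cE\to E$.

\begin{construction}\label{const-trop}
Let $\phi:\cC\to\cE$ be a cover counted by $N_{d,g}$, and pull back the flat metric. Call the connected components of the fibers of $\im\circ\,\phi$ \emph{leaves}, and orient them by increasing real part. A leaf without a ramification point is a circle of integer length.

Every other leaf contains exactly one ramification point. Four horizontal rays meet there, alternately outgoing and incoming. They separate four half-discs, alternately upper and lower. So the leaf consists of two loops, of integer lengths $b$ and $c$, say. Each loop leaves and returns along the two rays of one half-disc. These two half-discs are opposite, hence both upper or both lower. The nearby leaves on that side are two \emph{short} circles of lengths $b$ and $c$. On the other side there is one \emph{long} circle of length $b+c$.

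Cutting along the $2g-2$ singular leaves decomposes $\cC$ into cylinders $(\R/w\Z)\times[0,h]$. Collapse every leaf to a point, and give the edge arising from such a cylinder the length $h/w$. The result is a connected trivalent graph with $2g-2$ vertices, hence of genus $g$. The induced map to $E$ has the circumferences $w$ as weights. It is therefore balanced and of degree $d$.
\end{construction}

A \emph{labeling} of $\phi$ is an isomorphism of this graph with one of our Feynman graphs $\Gamma$. A cover with a labeling yields a labeled tropical cover.

\begin{lemma}\label{lem-twist}
A cover with a labeling has no nontrivial automorphism. Up to isomorphism, exactly $\prod_kw_k$ covers with a labeling yield a given labeled tropical cover $f$.
\end{lemma}

\begin{proof}
We mark a point on each boundary circle of each cylinder. A short boundary circle passes through the ramification point once, and we mark that point. By Remark \ref{rem-loop}, the two short circles at a vertex belong to different cylinders. Call the one with the smaller label the first. On the long boundary circle, we mark the point where it begins to run along the first short circle.

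Let the bottom of the $k$-th cylinder lie over $s\in E$, and let $\ell_k$ be the length of the edge $k$. The cylinder has unique coordinates $(u,v)\in(\R/w_k\Z)\times[0,w_k\ell_k]$ in which the bottom mark is $(0,0)$ and $\phi(u,v)=u+i(s+v)$. An automorphism respecting the labeling preserves these coordinates, so it is trivial. The top mark lies over a branch point, so its first coordinate is an element $t_k\in\Z/w_k\Z$, the \emph{twist}.

The marks dictate the gluing. Starting at its mark, each long circle runs once around the first short circle and then once around the second, entering each at its mark. Hence $f$ and the twists determine the cover with its labeling.

Conversely, this rule can be applied to $f$ and arbitrary twists. It gives a closed connected surface with a map to $\cE$. The map is a local isometry except at one point for each vertex, where four half-discs are glued cyclically. That point is a simple ramification point. Pulling back the complex structure, we obtain a cover with a labeling which yields $f$ and has the given twists. So the covers in question correspond bijectively to $\prod_k\Z/w_k\Z$.
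\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-corres}]
A cover $\phi$ whose graph is isomorphic to $\Gamma$ has $|\Aut(\Gamma)|$ labelings. By Lemma \ref{lem-twist}, $\Aut(\phi)$ permutes them freely, so they fall into $|\Aut(\Gamma)|/|\Aut(\phi)|$ isomorphism classes. Summing over all such $\phi$ of degree $d$ and using the lemma again, we get
\[
\sum_\phi\frac{|\Aut(\Gamma)|}{|\Aut(\phi)|}=\sum_{|\ua|=d}N^{\trop}_{\ua,\Gamma}.
\]
Divide by $|\Aut(\Gamma)|$, sum over $\Gamma$ and compare with the orbit count \eqref{eq-forget}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBM} B.~Bertrand, E.~Brugall\'e and G.~Mikhalkin, \emph{Tropical open Hurwitz numbers}, Rend. Semin. Mat. Univ. Padova \textbf{125} (2011), 157--171.

\bibitem{BBBM} J.~B\"ohm, K.~Bringmann, A.~Buchholz and H.~Markwig, \emph{Tropical mirror symmetry for elliptic curves}, J. Reine Angew. Math. \textbf{732} (2017), 211--246. arXiv:1309.5893.

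\bibitem{BGM} J.~B\"ohm, C.~Goldner and H.~Markwig, \emph{Tropical mirror symmetry in dimension one}, SIGMA \textbf{18} (2022), 046. arXiv:1809.10659.

\bibitem{Dij} R.~Dijkgraaf, \emph{Mirror symmetry and elliptic curves}, in: The moduli space of curves, Progr. Math. \textbf{129}, Birkh\"auser, 1995, 149--163.

\bibitem{GM} E.~Goujard and M.~M\"oller, \emph{Counting Feynman-like graphs: Quasimodularity and Siegel--Veech weight}, J. Eur. Math. Soc. \textbf{22} (2020), 365--412. arXiv:1609.01658.

\bibitem{OP} G.~Oberdieck and A.~Pixton, \emph{Holomorphic anomaly equations and the Igusa cusp form conjecture}, Invent. Math. \textbf{213} (2018), 507--587. Section numbers refer to arXiv:1706.10100.

\bibitem{Weil} A.~Weil, \emph{Elliptic functions according to Eisenstein and Kronecker}, Springer, 1976.

\bibitem{Zor} A.~Zorich, \emph{Square tiled surfaces and Teichm\"uller volumes of the moduli spaces of Abelian differentials}, in: Rigidity in dynamics and geometry, Springer, 2002, 459--471.

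\end{thebibliography}
\end{document}
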